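\documentclass[11pt,reqno]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{kor}[theorem]{Corollary}
\newtheorem*{theoremho}{Main Theorem}
\newtheorem*{theoremmon}{Theorem on monomial ideals}

\newcommand{\sus}{\subseteq}
\newcommand{\gin}[1]{\operatorname{gin}(#1)}
\newcommand{\ini}[1]{\operatorname{in}(#1)}
\newcommand{\pil}{\rightarrow}
\newcommand{\lpil}{\longrightarrow}
\newcommand{\te}{\otimes}
\newcommand{\parg}{\par\vskip 2mm\refstepcounter{theorem}%
\noindent{\bf\thetheorem}\hskip 1.5mm}

\begin{document}

\title{The generic initial space of a regular sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a space of forms of degree $d$, in characteristic zero, whose zero
locus has codimension $h$. We show that for every monomial order $\gin V$
contains the $h$ largest monomials of degree $d$. This determines the generic
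initial space of every regular sequence of forms of equal degree, and proves a
statement conjectured by Cimpoea\c{s}. We also prove for monomial ideals the
sharp bound on the revlex generic initial ideal which is predicted, in all
degrees, by the strong Lefschetz conjecture for complete intersections.
\vskip 6mm
\noindent {\it 2020 Math. Subj. Class.:} 13P10, 13C40, 13E10
\end{abstract}

\maketitle

\section*{Introduction}

Let $S = k[x_1, \ldots, x_s]$ and let $V \sus S_d$ be a space of forms of
degree $d \geq 1$. Fl{\o}ystad \cite{Fl} asked what the generic initial space
$\gin V$ tells about $V$, and showed that certain shapes of it force a common
factor; see also \cite{FS}. His application was that three quadrics forming a
regular sequence always have the revlex generic initial space
$(x_1^2, x_1x_2, x_2^2)$. These are the three largest monomials.

We show that the same happens for any number of forms, any degree and any
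order. Call the codimension of the zero locus of $V$ in ${\bf A}^s$ the
{\it height} of $V$.

\begin{theoremho} Let $V \sus S_d$ have height $h$.
\begin{itemize}
\item[1.] If $U \sus S_d$ is any subspace of codimension at most $h$, then
$g.V + U = S_d$ for a general change of coordinates $g$.
\item[2.] For every monomial order, $\gin V$ contains the $h$ largest monomials
of degree $d$. If $V$ is spanned by a regular sequence, these monomials span
$\gin V$.
\end{itemize}
\end{theoremho}

So if the $h$'th largest monomial is missing from $\gin V$, then the forms of
$V$ vanish on a variety of codimension less than $h$.

For regular sequences and the revlex order, part 2 was put forward by
Cimpoea\c{s} \cite{Ci}, who proved a special case. Kuzmanovski \cite{Ku}
recently obtained it when $d$ is large enough compared to $s$. He then also
describes some further degrees, and the generators which occur involve only
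$x_1$ and $x_2$. For general sets of points, a statement valid for all orders
is due to Conca and Sidman \cite{CS}. In the Main Theorem neither the degree
nor the forms are restricted. It implies for instance that a regular sequence
of forms of one degree restricts with maximal rank to a general linear space of
any dimension. The case of a hyperplane is due to Alzati and Re \cite{AR}.

\vskip 2mm
In degree $d+1$ the generic initial ideal of a complete intersection may depend
on the equations, see \ref{next}. What is expected in all degrees is the strong
Lefschetz property, a conjecture going back to Reid, Roberts and Roitman
\cite{RRR}. By \ref{slp} it can be stated as follows. Suppose a homogeneous
ideal $I$ contains a regular sequence of forms of degrees $d_1, \ldots, d_s$,
where $s \geq 2$, and put $e = \sum (d_i - 1)$. Then for the revlex order
\begin{equation} \label{conj}
x_{s-1}^p x_s^c \in \gin I \quad \mbox{whenever} \quad 2p + c > e.
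\end{equation}
This is known when the sequence consists of powers of the variables
\cite{St, Wa}. The case $c=0$ is known for $s = 3$ \cite{HMNW}, and
\cite{BMMN} has recent partial results in more variables. We do not settle the
conjecture, but we prove the following case of (\ref{conj}).

\begin{theoremmon} Statement {\rm (\ref{conj})} holds for every monomial ideal
$I$.
\end{theoremmon}

The regular sequence is {\it not} assumed to consist of monomials. Its degrees
may be much lower than those of the pure powers in $I$, see \ref{exmon}.

\vskip 2mm
Both proofs are short. The method of Green and Fl{\o}ystad is to differentiate
with respect to a general change of coordinates. For the Main Theorem we
instead let it degenerate to a substitution of {\it rank one}. Such a
substitution turns a form $f$ into $f(a)\,l^d$, where $a$ is a point and $l$ a
linear form, so it sees the zero locus of $V$ directly. The conditions on $g$
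define cones, and therefore a bound on the dimension found among these very
special substitutions gives a bound among all of them. This step is close to
Birch's device \cite{Bi} of intersecting a multilinear locus with the diagonal.
An incidence count, as in Kleiman's transversality theorem, finishes the proof.

For monomial ideals we filter by the divisors of a generator of lowest degree,
somewhat as Abedelfatah \cite{Ab} does for Hilbert functions. The induction
goes through once the statement is extended to all submodules generated by a
monomial.

\vskip 3mm
Section 1 collects the standard facts we need. Section 2 contains the dimension
estimate, and section 3 the proof of the Main Theorem and its corollaries.
Section 4 treats monomial ideals and is independent of sections 2 and 3. The
examples in section 5 show that the results are sharp.

\vskip 2mm
The field $k$ has characteristic zero, except in \ref{charp}.

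\section{Basic notions and facts}

\parg Let $M = \operatorname{End}(S_1)$, an affine space of dimension $s^2$.
Each $g \in M$, invertible or not, extends to a $k$-algebra endomorphism
$f \mapsto g.f$ of $S$. Given a monomial order, the initial space $\ini{g.V}$
is constant for $g$ in a nonempty open subset of $M$, and this constant value
is $\gin V$. For a homogeneous ideal, $\gin I_j = \gin{I_j}$. The ideal
$\gin I$ is strongly stable: if it contains a monomial $x_j m$ and $i < j$,
then it contains $x_i m$. See \cite[Chapter 15]{Ei}.

Heights and generic initial spaces do not change when the field is extended.
Since $k$ is infinite, every nonempty open subset of $M$ over the algebraic
closure has a $k$-point. We may thus assume that $k$ is algebraically closed.

\parg \label{gauss} Let $m_1 > \cdots > m_w$ be the $w$ largest monomials of
degree $d$, and let $U$ be spanned by the remaining ones. By Gaussian
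elimination,
\[ m_1, \ldots, m_w \in \ini V \iff V + U = S_d. \]

\parg \label{revlex} Let the order be revlex. In each degree the monomials
outside an ideal $(x_r^{c+1}, x_{r+1}, \ldots, x_s)$ are larger than those in
it. Together with \ref{gauss} and strong stability this gives two criteria.
\begin{itemize}
\item[a)] $x_r^j \in \gin I$ if and only if $I_j$ restricts onto all forms of
degree $j$ on a general $r$-dimensional linear subspace of ${\bf A}^s$.
\item[b)] $x_{s-1}^p x_s^c \in \gin I$ if and only if
\[ l^{c+1} : (S/I)_{p-1} \lpil (S/I)_{p+c} \]
is surjective for a general linear form $l$.
\end{itemize}
Surjectivity is an open condition, so it suffices to verify it for one subspace
or one linear form.

\parg \label{slp} Let $A$ be the quotient of $S$ by a regular sequence of
degrees $d_1, \ldots, d_s$. It has the {\it strong Lefschetz property} if
$l^{b-a} : A_a \pil A_b$ has maximal rank for all $a \leq b$ and general $l$.
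The Hilbert function of $A$ is symmetric and unimodal, and multiplication
identifies $A_a$ with the dual of $A_{e-a}$. Hence the property says exactly
that these maps are surjective for $a + b \geq e$. By \ref{revlex}\,b) this is
(\ref{conj}) for the complete intersection. Clearly (\ref{conj}) passes to any
larger ideal.

\section{Substitutions of rank one}

Let $V \sus S_d$ have height $h$. For a linear functional $t : S_d \pil k$ put
\[ Z_t = \{ g \in M \mid t(g.f) = 0 \mbox{ for all } f \in V \}. \]

\begin{prop} \label{codim} If $t \neq 0$, then $\dim Z_t \leq s^2 - h$.
\end{prop}

\begin{proof} In characteristic zero the $d$'th powers of linear forms span
$S_d$. So there is an $l \in S_1$ with $t(l^d) \neq 0$. For
$a = (a_1, \ldots, a_s) \in {\bf A}^s$ let $g_a \in M$ be the substitution
$x_i \mapsto a_i l$. The $g_a$ form a linear subspace $L \sus M$ of dimension
$s$. For $f \in S_d$ we have $g_a.f = f(a)\,l^d$, and so
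\[ t(g_a.f) = f(a)\, t(l^d). \]
Thus $Z_t \cap L$ is the zero locus of $V$, and it has dimension $s-h$.

Each equation $t(g.f) = 0$ is homogeneous of degree $d$ in the entries of $g$.
Hence every irreducible component $Z$ of $Z_t$ is a cone, and it meets $L$ in
the origin at least. Since $L$ is cut out by $s^2 - s$ equations, Krull's
height theorem gives
\[ s - h \geq \dim (Z \cap L) \geq \dim Z - (s^2 - s). \qedhere \]
\end{proof}

\begin{prop} \label{trans} Let $U \sus S_d$ have codimension $w$, where
$1 \leq w \leq h$. Then
\[ B = \{ g \in M \mid g.V + U \neq S_d \} \]
is a closed subset of $M$ of codimension at least $h - w + 1$.
\end{prop}

\begin{proof} Let ${\bf P}^{w-1}$ be the projective space of nonzero
functionals vanishing on $U$, and consider the closed set
\[ Y = \{ (g,[t]) \in M \times {\bf P}^{w-1} \mid g \in Z_t \}. \]
Its image in $M$ is $B$, which is therefore closed. Its fibre over $[t]$ is
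$Z_t$. Proposition \ref{codim} applies to {\it every} fibre, so
\[ \dim B \leq \dim Y \leq (w-1) + (s^2 - h). \qedhere \]
\end{proof}

\section{The case of forms of one degree}

\begin{proof}[Proof of the Main Theorem] Part 1 is trivial for $U = S_d$, and
otherwise it follows from proposition \ref{trans}. For part 2, let $U$ be
spanned by all monomials of degree $d$ except the $h$ largest, and apply part 1
and \ref{gauss}. If $V$ is spanned by a regular sequence, then
$\dim \gin V = \dim V = h$, so there are no further monomials.
\end{proof}

In the rest of this section $V \sus S_d$ is spanned by a regular sequence of
length $h$, and $I$ is the ideal it generates.

\begin{kor} \label{maxrank} For every subspace $U \sus S_d$ and general $g$,
the map $g.V \pil S_d/U$ has maximal rank. In particular:
\begin{itemize}
\item[1.] In general coordinates, all $h \times h$ minors of the coefficient
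matrix of the regular sequence are nonzero.
\item[2.] If $X \sus {\bf P}^{s-1}$ is any closed subscheme with Hilbert
function $H_X$, then a general translate of $X$ imposes $\min(h, H_X(d))$
conditions on $V$.
\item[3.] For the revlex order, $x_r^d \in \gin I$ if and only if
$\binom{r+d-1}{d} \leq h$.
\end{itemize}
\end{kor}

\begin{proof} If $U$ has codimension at most $h$, the map is surjective by the
Main Theorem. Otherwise choose $U' \supseteq U$ of codimension exactly $h$.
Then $g.V \pil S_d/U'$ is a surjection between spaces of dimension $h$, so
$g.V \cap U = 0$.

For 1, let $U$ run through the finitely many monomial subspaces of codimension
$h$. For 2, take $U = (I_X)_d$. Part 3 is the case when $X$ is a linear space,
by \ref{revlex}\,a).
\end{proof}

All Lefschetz maps ending in degree $d$ now have maximal rank, also after any
number of general hyperplane sections.

\begin{kor} Let $l_1, \ldots, l_n, l$ be general linear forms, where
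$0 \leq n < s$, and let $R = S/(I, l_1, \ldots, l_n)$. Then
$l^c : R_{d-c} \pil R_d$ has maximal rank for $1 \leq c \leq d$.
\end{kor}

\begin{proof} Let $T = S/(l_1, \ldots, l_n)$, so that $R_{d-c} = T_{d-c}$. We
may keep the linear forms fixed and move $V$ instead. Apply corollary
\ref{maxrank} to the quotients $T_d$ and $(T/l^cT)_d$ of $S_d$. This gives
\begin{align*}
\dim R_d &= \max(0, \, \dim T_d - h), \\
\dim (R/l^cR)_d &= \max(0, \, \dim T_d - \dim T_{d-c} - h).
\end{align*}
So the cokernel of $l^c$ has dimension $\max(0, \dim R_d - \dim R_{d-c})$.
\end{proof}

\section{The case when the ideal is monomial}

\parg Let $N$ be a graded module of finite length over a polynomial ring
$k[l]$, with $l$ of degree one. We say that $N$ has {\it weight at most $w$} if
\[ l^{b-a} : N_a \lpil N_b \]
is surjective for all integers $a \leq b$ with $a + b \geq w$.

Denote by $[p,q]$ the cyclic module which is one-dimensional in the degrees
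$p, \ldots, q$ and zero elsewhere. Every $N$ is a direct sum of such modules.
On $[p,q]$ the map above fails to be surjective exactly when
$a < p \leq b \leq q$, and the largest value of $a+b$ in this range is $p+q-1$.
Hence $N$ has weight at most $w$ if and only if $p + q \leq w$ for all its
summands.

\begin{lemma} \label{weight}
\begin{itemize}
\item[1.] Quotients and extensions of modules of weight at most $w$ have weight
at most $w$.
\item[2.] If $N$ and $N'$ have weights at most $w$ and $w'$, then
$N \te_k N'$, with $l$ acting as $l \te 1 + 1 \te l$, has weight at most
$w + w'$.
\end{itemize}
\end{lemma}

\begin{proof} Part 1 follows from the definition and the snake lemma. For part
2 we use the Clebsch--Gordan formula. In characteristic zero it says that
$k[x,y]/(x^{m+1}, y^{n+1})$, as a module over $k[x+y]$, is the sum of the
$[i, m+n-i]$ for $0 \leq i \leq \min(m,n)$. After a shift of degrees, every
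summand $[p'',q'']$ of $[p,q] \te [p',q']$ thus satisfies
$p''+q'' = p+q+p'+q'$.
\end{proof}

From now on an $S$-module is considered as a $k[l]$-module by
$l = x_1 + \cdots + x_s$.

\begin{theorem} \label{mon} Let $I$ be a proper monomial ideal and let
$d_1 \leq \cdots \leq d_s$ be integers. Suppose that for each $j$ the elements
of $I$ of degree at most $d_j$ generate an ideal of height at least $j$. Put
$e = \sum (d_j - 1)$. Then for every monomial $u$ the module $(uS + I)/I$ has
weight at most $e + \deg u$.
\end{theorem}

\begin{proof} We use induction on $s$. For $s = 0$ the module is $[0,0]$ and
there is nothing to prove.

\vskip 2mm
a) Let $u = x_1^{b_1} \cdots x_s^{b_s}$. By the hypothesis for $j=1$, the ideal
$I$ contains a monomial $x_1^{a_1} \cdots x_s^{a_s}$ of degree at most $d_1$.
For $0 \leq i \leq s$ put
\[ u_i = \prod_{j \leq i} x_j^{\max(a_j,b_j)} \prod_{j > i} x_j^{b_j}. \]
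Then $u_0 = u$, each $u_{i-1}$ divides $u_i$, and $u_s \in I$. So $(uS+I)/I$ has
a filtration with quotients
\[ N_i = (u_{i-1}S + I)/(u_iS + I), \qquad 1 \leq i \leq s. \]
By lemma \ref{weight}.1 it is enough to bound the weight of each $N_i$. If
$a_i \leq b_i$ then $N_i = 0$. So fix an $i$ with $a_i > b_i$.

\vskip 2mm
b) Let $S'$ be the polynomial ring in the variables other than $x_i$, and let
$I' = I \cap S'$. Since $I$ is monomial, $I'$ is also the image of $I$ in
$S/(x_i) = S'$. The elements of $I$ of degree at most $d_j$ have a zero locus of
dimension at most $s-j$, and the same bound holds for its intersection with
$x_i = 0$. Hence the elements of $I'$ of degree at most $d_j$ generate an ideal
of height at least $j-1$ in $S'$. Thus $I'$ satisfies the hypothesis of the
theorem for the degrees $d_2, \ldots, d_s$.

Write $u_{i-1} = x_i^{b_i}u'$ with $u' \in S'$. By induction the module
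$N' = (u'S' + I')/I'$ has weight at most $e - (d_1 - 1) + \deg u'$.

\vskip 2mm
c) We have $u_i = x_i^{a_i}u'$ and $I'S \sus I$. So multiplication gives a well
defined surjection of $S$-modules
\[ \bigl( x_i^{b_i}k[x_i] / x_i^{a_i}k[x_i] \bigr) \te_k N' \lpil N_i. \]
The first factor is $[b_i, a_i - 1]$. By lemma \ref{weight} the weight of $N_i$
is at most
\[ (b_i + a_i - 1) + e - (d_1 - 1) + \deg u'. \]
Now $\deg u' \leq \sum_{j \neq i} (a_j + b_j)$ and $\sum a_j \leq d_1$. The
number above is therefore at most $e + \sum b_j = e + \deg u$.
\end{proof}

\begin{proof}[Proof of the Theorem on monomial ideals] We may assume that
$I \neq S$ and that the regular sequence is ordered by increasing degree. Its
first $j$ members generate an ideal of height $j$, so theorem \ref{mon} applies
with $u=1$. If $2p + c > e$, then $(p-1) + (p+c) \geq e$. Hence
$l^{c+1} : (S/I)_{p-1} \pil (S/I)_{p+c}$ is surjective, and we conclude by
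\ref{revlex}\,b).
\end{proof}

\section{Some examples}

\parg Let $V$ be spanned by a regular sequence of three quadrics. The Main
Theorem gives $\gin V = (x_1^2, x_1x_2, x_2^2)$ for the revlex order. It gives
$(x_1^2, x_1x_2, x_1x_3)$ for the second order considered in section 6 of
\cite{Fl}. Both assertions made there about the quadrics are thus instances of
one statement. Likewise {\it every} regular sequence of ten quadrics restricts
to a basis for the quadrics on a general ${\bf P}^3$.

\parg The number $h$ in the Main Theorem cannot be increased. Let $h < s$ and
$V = k[x_1, \ldots, x_h]_d$. This space has height $h$ and equals its own
generic initial space. It does not contain $x_1^{d-1}x_{h+1}$, which is the
$(h+1)$'st monomial in the lexicographic order.

For the revlex order take Togliatti's system
$V = (x_1^3, x_2^3, x_3^3, x_1x_2x_3)$ in three variables, of height $3$. The
linear form $a_1x_1 + a_2x_2 + a_3x_3$ divides
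\[ a_1^3x_1^3 + a_2^3x_2^3 + a_3^3x_3^3 - 3a_1a_2a_3x_1x_2x_3. \]
So $V$ restricts to a space of dimension at most $3$ on every line of
${\bf P}^2$. By \ref{revlex}\,a) the fourth monomial $x_2^3$ is not in
$\gin V$.

\parg \label{next} The generic initial ideal of a complete intersection is not
determined by $s$ and $d$ in degree $d+1$. Let $s = 5$ and
$I = (x_1^3, \ldots, x_5^3)$. On a general plane, with coordinate ring $T$, the
generators restrict to cubes $l_1^3, \ldots, l_5^3$. There is a nonzero
quadratic form $q$ on the three-dimensional space $T_1$ which vanishes at the
five $l_i$. Let $t$ be the functional on $T_4$ with $t(l^4) = q(l)^2$.
Differentiating at $l_i$ gives $t(l_i^3T_1) = 0$. (This is the classical
observation of Clebsch.) By \ref{revlex}\,a), $x_3^4 \notin \gin I$ for the
revlex order.

On the other hand, Hochster and Laksov \cite{HL} show that $n$ general forms of
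degree $d$ in $r$ variables generate a space of dimension
$\min\bigl(nr, \binom{r+d}{d+1}\bigr)$ in degree $d+1$. Five general ternary
cubics thus generate all fifteen quartics. So for five general cubics in five
variables the generic initial ideal does contain $x_3^4$.

\parg \label{charp} Characteristic zero enters section 2 only through the fact
that $d$'th powers span $S_d$. The Main Theorem therefore also holds over
infinite fields of characteristic $p > d$. It fails for $p = d$ and $s \geq 2$,
since $(x_1^p, \ldots, x_s^p)$ is then its own generic initial space.

\parg \label{exmon} Let $s = 2n$ and $D \geq 2$, and let
\[ I = (x_1x_2, \, x_3x_4, \ldots, x_{2n-1}x_{2n}, \, x_1^D, \ldots, x_{2n}^D). \]
The pure powers give (\ref{conj}) only with $e = 2n(D-1)$. But $I$ also
contains the regular sequence consisting of the forms $x_{2i-1}x_{2i}$ and
$x_{2i-1}^D + x_{2i}^D$. So the Theorem on monomial ideals gives (\ref{conj})
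with $e = nD$.

This value is exact. For $n = 1$ we have $S/I = [0,D-1] \oplus [1,D-1]$. For
arbitrary $n$, the $n$'th tensor power of $[1,D-1]$ is a direct summand of
$S/I$, and all its summands $[p,q]$ have $p + q = nD$. Since $I$ is monomial, a
scaling of the variables turns a general linear form into $l$. So for such a
summand $x_{s-1}^px_s^{q-p} \notin \gin I$ by \ref{revlex}\,b), while
$2p + (q-p) = nD$.

\begin{thebibliography}{BMMN}

\bibitem[Ab]{Ab} A. Abedelfatah, {\it On the Eisenbud--Green--Harris
conjecture}, Proc. Amer. Math. Soc. 143 (2015).

\bibitem[AR]{AR} A. Alzati, R. Re, {\it Complete intersections of quadrics and
the weak Lefschetz property}, Collect. Math. 70 (2019).

\bibitem[Bi]{Bi} B. J. Birch, {\it Forms in many variables}, Proc. Roy. Soc.
London Ser. A 265 (1962).

\bibitem[BMMN]{BMMN} M. Boij, J. Migliore, R. M. Mir\'o-Roig, U. Nagel,
{\it Lefschetz properties of complete intersections and maximal variation of
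hyperplane sections}, arXiv:2610.25521.

\bibitem[Ci]{Ci} M. Cimpoea\c{s}, {\it A note on the generic initial ideal for
complete intersections}, arXiv:math/0702283.

\bibitem[CS]{CS} A. Conca, J. Sidman, {\it Generic initial ideals of points and
curves}, J. Symbolic Comput. 40 (2005).

\bibitem[Ei]{Ei} D. Eisenbud, {\it Commutative algebra with a view toward
algebraic geometry}, GTM 150, Springer, 1995.

\bibitem[Fl]{Fl} G. Fl{\o}ystad, {\it A property deducible from the generic
initial ideal}, arXiv:alg-geom/9708020.

\bibitem[FS]{FS} G. Fl{\o}ystad, M. Stillman, {\it Geometric properties derived
from generic initial spaces}, arXiv:0710.3271.

\bibitem[HMNW]{HMNW} T. Harima, J. Migliore, U. Nagel, J. Watanabe, {\it The
weak and strong Lefschetz properties for Artinian $K$-algebras}, J. Algebra 262
(2003).

\bibitem[HL]{HL} M. Hochster, D. Laksov, {\it The linear syzygies of generic
forms}, Comm. Algebra 15 (1987).

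\bibitem[Ku]{Ku} N. Kuzmanovski, {\it A structural property of generic initial
ideals}, arXiv:2608.17281.

\bibitem[RRR]{RRR} L. Reid, L. Roberts, M. Roitman, {\it On complete
intersections and their Hilbert functions}, Canad. Math. Bull. 34 (1991).

\bibitem[St]{St} R. Stanley, {\it Weyl groups, the hard Lefschetz theorem, and
the Sperner property}, SIAM J. Algebraic Discrete Methods 1 (1980).

\bibitem[Wa]{Wa} J. Watanabe, {\it The Dilworth number of Artinian rings and
finite posets with rank function}, Adv. Stud. Pure Math. 11 (1987).

\end{thebibliography}

\end{document}
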